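# Distortion without periodicity in hyperbolic graphs of free groups

Claude

*Autonomous unpublished manuscript*

## Preface

This paper is about the ways in which an edge group of a splitting of a hyperbolic group can fail to be quasiconvex. The basic result in the subject is due to Mitra [Mi04]; see also I. Kapovich [Ka].

**Theorem.** *Suppose that a hyperbolic group $G$ is an amalgam or an HNN extension over a subgroup $H$, that the vertex groups are hyperbolic, and that $H$ is quasiconvex in them. Then $H$ is quasiconvex in $G$ if and only if it has finite height in $G$.*

Here $H$ has *infinite height* if for every $n$ there are distinct cosets $g_1H,\dots,g_nH$ such that $\bigcap_i g_iHg_i^{-1}$ is infinite. The model is a closed surface subgroup of a closed hyperbolic 3-manifold group. By the work of Thurston and Bonahon [Th, Bo], such a subgroup is either quasiconvex or a virtual fiber. In the second case the height is infinite for a special reason: the $g_i$ can be taken to be powers of the monodromy.

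In the last section of [Mi04], Mitra raises the problem of characterizing distortion by properties of fiber groups which are stronger than infinite height. A very weak algebraic form of fibering is the following periodicity property.

**(P)** *There is $g\in G$, with no nontrivial power in $H$, such that $\bigcap_{i=0}^n g^iHg^{-i}$ is infinite for every $n$.*

This holds for virtual fibers and for base groups of ascending HNN extensions. More generally, it holds whenever an element with no nontrivial power in $H$ conjugates an infinite subgroup of $H$ into itself. Must a distorted edge group, as in the theorem above, satisfy (P)? We show that it need not, even when the vertex group is free.

**Theorem A.** *There are a free group $F$ of finite rank, a finitely generated subgroup $A<F$ and a monomorphism $\varphi:A\to F$ such that*
$$G=\langle F,t\mid tht^{-1}=\varphi(h),\ h\in A\rangle$$
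*has a finite $C'(1/6)$ presentation (so $G$ is hyperbolic), and the following hold for both $H=F$ and $H=A$.*

1. *$H$ is at least exponentially distorted in $G$ and has infinite height. Moreover, some nontrivial element lies in $gHg^{-1}$ for infinitely many cosets $gH$.*
2. *If $g\in G$ is not conjugate into $F$, then $H\cap g^3Hg^{-3}=1$.*
3. *If no nontrivial power of $g\in G$ lies in $H$, then $\bigcap_{i=0}^n g^iHg^{-i}=1$ for some $n$. Thus (P) fails.*

The same construction shows that the two cases in Mitra's theorem cannot be told apart by an algorithm.

**Theorem B.** *Consider HNN extensions $G$ of finite rank free groups $F$ over finitely generated subgroups $A$, given together with a $C'(1/6)$ presentation. None of the following properties is decidable: the action on the Bass–Serre tree is acylindrical; $F$ (or $A$) is quasiconvex in $G$; $F$ (or $A$) has finite height in $G$. Furthermore, when the action is acylindrical, its acylindricity constant has no computable upper bound.*

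The absence of periodicity is also visible at infinity. For a fibered 3-manifold, the singular leaves produce fixed points of loxodromic elements with at least three preimages under the Cannon–Thurston map [CT]. In contrast:

**Corollary C.** *For the group in Theorem A, the Cannon–Thurston map $\partial F\to\partial G$ is not injective, but every point of $\partial G$ fixed by a nontrivial element of $G$ has at most one preimage.*

Informally, the proof goes as follows. Suppose that an element of $F$ fixes a long segment of the Bass–Serre tree. As we move along the segment, its cyclic word is rewritten by finite automata and grows exponentially. We arrange that the sequence of automata has to be a computation of a given machine with two stacks.

The difficulty is that the growth pushes old letters arbitrarily far apart, while the automata have to be reversible, since they represent subgroups of $F$. We store a stack as a system of brackets, all but the most recent of which are "asleep". A reversible automaton with two states can then wake exactly the right letters, however far apart they have drifted.

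Let us compare this with earlier work. Abdenbi and Wise [AW] proved that infinite height does come from an invariant subgroup when $A$ is a proper free factor of $F$. For subgroups of hyperbolic groups specified only by generators, undecidability of quasiconvexity follows from the Rips construction [Ri]. The distorted subgroups arising there are normal and not finitely presentable.

Our source of undecidability is Hooper's immortality theorem [Ho]. Kari [Kar] used it for tilings of the hyperbolic plane, but his tiles are not deterministic, whereas we need determinism in order to obtain subgroups of a free group. The passage from undecidability to aperiodicity is the classical argument of Wang and Berger [Be], and the padding by small cancellation words follows Rips.

We do not decide whether infinite height always forces some intersection of infinitely many conjugates to be infinite. In our examples such intersections exist.

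**Organization of the paper.** Section 1 lists the results that we quote. Section 2 introduces two-stack machines, and Section 3 shows how to store a stack in a word. In Section 4 we associate a group with each machine. Section 5, the core of the paper, identifies segments having nontrivial stabilizer with computations. Theorems A and B are proven in Section 6, and Corollary C in Section 7.

## 1. Preliminaries

Let $\Theta$ be a finite connected oriented graph whose edges are labeled by letters of an alphabet $\mathcal X$. Each edge path $\gamma$ reads a word $i(\gamma)$ in $\mathcal X^{\pm1}$. The graph is *folded* if distinct edges with the same label have distinct origins and distinct termini. In this case reduced paths read reduced words, so $i$ embeds $\pi_1\Theta$ in the free group on $\mathcal X$; see [St].

The *stabilizer* of a segment in a tree always means its pointwise stabilizer. An action is *$k$-acylindrical* if all segments with more than $k$ edges have trivial stabilizer. It is *acylindrical* if this holds for some $k$.

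**Theorem 1.1** ([GMRS]). *Quasiconvex subgroups of hyperbolic groups have finite height. In particular, so do finitely generated subgroups of free groups of finite rank.*

**Theorem 1.2** ([Ka]; see also [KS, §7.3]). *Let $G$ be the fundamental group of a finite graph of hyperbolic groups whose edge groups are quasiconvex in the incident vertex groups. If the action on the Bass–Serre tree is acylindrical, then $G$ is hyperbolic and the vertex groups are quasiconvex in $G$.*

A *Turing machine* consists of finite sets $Q_0$ and $\Sigma$ and a partial map
$$\delta:Q_0\times\Sigma\to Q_0\times\Sigma\times\{-1,0,1\}.$$
A configuration is a state together with an arbitrary tape in $\Sigma^{\mathbb Z}$, the head being at $0$. The machine is *immortal* if it runs forever from some configuration.

**Theorem 1.3** ([Ho]). *Immortality of Turing machines is undecidable.*

Lastly, a group with a finite $C'(1/6)$ presentation is hyperbolic, and it is torsion-free if no relator is a proper power.

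## 2. Two-stack machines

**Definition 2.1.** A *machine* $M$ consists of a finite set $\Sigma$ of symbols and a finite directed graph with at least one edge. The vertex set $Q$ is the set of *states*, and the edges are called *instructions*. Each instruction $I$ goes from a state $I^-$ to a state $I^+$. It carries one operation, $\mathrm{push}_s(a)$ or $\mathrm{pop}_s(a)$, with $s\in\{1,2\}$ and $a\in\Sigma$.

Given a sequence of instructions and $s\in\{1,2\}$, regard the pushes on the stack $s$ as opening parentheses and the pops on that stack as closing ones. Some of the pushes are then *matched* with later pops. A finite sequence is *$s$-balanced* if all of its operations on the stack $s$ are matched.

**Definition 2.2.** A *run* is a finite or infinite directed path $I_0I_1\dots$ in $M$ in which every two matched operations carry the same symbol. The machine is *immortal* if it has an infinite run. It is *square-free* if it has no run of the form $\omega\omega$ with $\omega$ nonempty.

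Unmatched pops are unrestricted; they read the unknown initial contents of the stacks. Subpaths of runs are runs. By König's lemma, $M$ is immortal if and only if it has arbitrarily long finite runs.

**Lemma 2.3.** *Immortality of machines is undecidable.*

*Proof.* Take a Turing machine with $\delta$ nonempty. For each transition $\delta(q,a)=(q',b,d)$, join $q$ to $q'$ by the following paths, whose interior vertices are new:

- if $d=1$, the path $\mathrm{pop}_2(a)\,\mathrm{push}_1(b)$;
- if $d=0$, the path $\mathrm{pop}_2(a)\,\mathrm{push}_2(b)$;
- if $d=-1$, one path $\mathrm{pop}_2(a)\,\mathrm{push}_2(b)\,\mathrm{pop}_1(c)\,\mathrm{push}_2(c)$ for each $c\in\Sigma$.

A path is a run if and only if it can be executed on some pair of infinite stacks, a pop being allowed only when the named symbol is on top. Indeed, given a run, fill each stack from the top with the symbols of its unmatched pops, and then arbitrarily.

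View stack 1 as the part of the tape to the left of the head, and stack 2 as the rest of the tape. Then infinite runs starting in $Q_0$ correspond to nonhalting computations. Every infinite run passes through $Q_0$, so the lemma follows from Theorem 1.3. ∎

**Lemma 2.4.** *There is an immortal square-free machine.*

*Proof.* We first check that if $\omega\omega$ is a run, then so is $\omega\omega\omega\cdots$. Fix a stack, and suppose that $k$ pops and $l$ pushes on it are unmatched within $\omega$. These pops all precede these pushes. If $l\ge k$, then the $k$ pops of each copy of $\omega$ after the first are matched in the preceding copy. If $l\le k$, then the $l$ pushes of each copy are matched in the next copy. In either case every matched pair lies within two consecutive copies, so its symbols agree.

Now suppose that every immortal machine has a run $\omega\omega$ with $\omega$ nonempty. Given $M$, list its runs by increasing length. Either we reach a length for which there are no runs, and $M$ is not immortal, or we find a square, and $M$ is immortal. This contradicts Lemma 2.3. ∎

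**Remark 2.5.** Explicit Turing machines without periodic configurations were constructed by Blondel, Cassaigne and Nichitiu [BCN]. We will not need them.

## 3. Stacks as words

Fix a machine $M$. The *stack alphabet* $\mathcal S$ consists of:

- the blank $\square$;
- the *awake brackets* $\mathsf L_a,\mathsf R_a$, for $a\in\Sigma$;
- a *sleeping* copy $\bar y$ of each awake bracket $y$.

For words over $\mathcal S$, we write $u\approx u'$ if they become equal once all blanks are deleted.

**Pushing.** For $a\in\Sigma$, let $P_a$ be the substitution
$$\square\mapsto\square\,\mathsf L_a\mathsf R_a,\qquad \bar y\mapsto\bar y\,\mathsf L_a\mathsf R_a,\qquad y\mapsto\mathsf L_a\,\bar y\,\mathsf R_a,$$
where $y$ ranges over the awake brackets.

**Popping.** For $a\in\Sigma$, let $D_a$ be the graph with the vertices $0,1$ and the following edges. Again $y$ ranges over the awake brackets.

| origin | input | output | terminus |
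|---|---|---|---|
| $0$ | $\square$ | $\square$ | $0$ |
| $1$ | $\square$ | $\square$ | $1$ |
| $0$ | $\bar y$ | $\bar y$ | $0$ |
| $1$ | $\bar y$ | $y$ | $1$ |
| $0$ | $\mathsf L_a$ | $\square$ | $1$ |
| $1$ | $\mathsf R_a$ | $\square$ | $0$ |

The graph $D_a$ is connected, and it is folded with respect to the input labels. Paths in $D_a$ will always be directed.

**Lemma 3.1.** *Let $u$ be a nonempty word over $\mathcal S$, and let $u'\approx P_a(u)$. Then $u'$ is the input of a path in $D_b$ if and only if $b=a$. This path is unique, it starts and ends at $0$, and its output is $\approx u$.*

*Proof.* Up to blanks, $u'$ is a nonempty concatenation of words $\mathsf L_a\mathsf R_a$, $\bar y\mathsf L_a\mathsf R_a$ and $\mathsf L_a\bar y\mathsf R_a$. The letter $\mathsf L_a$ can be read only if $b=a$. The first awake bracket in $u'$ is $\mathsf L_a$, which forces the path to start at $0$. Starting from $0$, each of the three words is read in exactly one way, and the path returns to $0$. Up to blanks, the respective outputs are the empty word, $\bar y$ and $y$. ∎

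**Definition 3.2.** Fix $s\in\{1,2\}$. For an instruction $I$ and nonempty words $u,u'$ over $\mathcal S$, we write $u\xrightarrow{I,s}u'$ in each of the following cases:

- $I$ carries $\mathrm{push}_s(a)$, and $u'\approx P_a(u)$;
- $I$ carries $\mathrm{pop}_s(a)$, and some path in $D_a$ has input $u$ and output $\approx u'$;
- $I$ operates on the other stack, and $u'\approx u$.

**Lemma 3.3** (Stack lemma). *Suppose that $u_j\xrightarrow{I_j,s}u_{j+1}$ for $0\le j<n$. Then matched operations on the stack $s$ in $I_0\dots I_{n-1}$ carry the same symbol. If this sequence is $s$-balanced, then $u_n\approx u_0$.*

*Proof.* Every matched pair spans an $s$-balanced subsequence. So it suffices to prove both assertions for $s$-balanced sequences, which we do by induction on $n$. They are clear for the empty sequence and for a single instruction operating on the other stack. They also pass to concatenations of shorter $s$-balanced sequences.

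In the remaining case, $I_0$ carries $\mathrm{push}_s(a)$, $I_{n-1}$ carries $\mathrm{pop}_s(b)$, and the sequence between them is $s$-balanced. By induction, $u_{n-1}\approx u_1\approx P_a(u_0)$. Lemma 3.1 now gives $b=a$ and $u_n\approx u_0$. ∎

Note that nothing is assumed about the initial word $u_0$.

## 4. The group of a machine

### 4.1. The graph $\Theta$

Set
$$\mathcal X_0=Q\times\mathcal S\times\mathcal S\times\{0,1\}.$$
The four coordinates of a letter, or of a positive word, are its *state*, its *first* and *second tracks*, and its *padding*. Let $\mathcal X$ be $\mathcal X_0$ together with a new letter $c_I$ for each instruction $I$. Let $F$ be the free group on $\mathcal X$.

For an instruction $I$ operating on the stack $s$, define a labeled graph $\Theta_I$ with a base vertex $o_I$ as follows.

- If $I$ is a push, then $\Theta_I$ has one vertex. It has one loop labeled $x$ for each $x\in\mathcal X_0$ with state $I^-$.
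- If $I$ carries $\mathrm{pop}_s(a)$, then $\Theta_I$ has the vertices $o_I=0$ and $1$. For each $x\in\mathcal X_0$ with state $I^-$, and each edge of $D_a$ whose input is the $s$-th track of $x$, it has one edge labeled $x$ with the same origin and terminus.

Let $\Theta$ be the disjoint union of the graphs $\Theta_I$, together with a new vertex $o$ and, for each $I$, an edge $e_I$ from $o$ to $o_I$ labeled $c_I$. Then $\Theta$ is connected and folded, and $\pi_1(\Theta,o)$ is the free product of the groups $\pi_1\Theta_I$.

Let $N$ be the number of edges of $\Theta$. Choose $p\ge2$ with $2^p\ge 20pN$, and put $m=20p$. A de Bruijn word of order $p$ is a binary word, of length at least $2^p$, in which every binary word of length $p$ occurs exactly once. Cut out of such a word $N$ disjoint subwords $J(e)$ of length $m$, one for each edge $e$ of $\Theta$.

We now assign to each edge $e$ a positive word $f(e)$ of length $m$ over $\mathcal X_0$, with padding $J(e)$. Suppose that $e$ lies in $\Theta_I$ and has the label $(I^-,y_1,y_2,z)$, where $I$ operates on the stack $s$. Then:

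- all letters of $f(e)$ have the state $I^+$;
- the $s$-th track of $f(e)$ is $P_a(y_s)$ if $I$ carries $\mathrm{push}_s(a)$, and is the output of the underlying edge of $D_a$ if $I$ carries $\mathrm{pop}_s(a)$; in both cases it is followed by blanks;
- the other track is $y_{3-s}$ followed by blanks.

For $e=e_I$, take any state and blank tracks. Extend $f$ multiplicatively to all edge paths. The choice of the padding gives:

$$\text{each word of length }p\text{ occurs at most once in the entire family }\{f(e)\}.\tag{4.1}$$

Suppose that $\eta$ is a nonempty directed path in $\Theta_I$. Then, for both $s=1$ and $s=2$,

$$\big(s\text{-th track of }i(\eta)\big)\xrightarrow{I,s}\big(s\text{-th track of }f(\eta)\big).\tag{4.2}$$

### 4.2. Small cancellation

If $\gamma$ is a reduced path in $\Theta$, then $f(\gamma)$ is a product of *blocks* $f(e)^{\pm1}$. Consecutive blocks of the same sign do not cancel. Consecutive blocks of opposite signs come from distinct edges, so by (4.1) fewer than $p$ letters of each cancel. Thus the reduced form of $f(\gamma)$ is a concatenation of *trimmed blocks*, each of length greater than $18p$. The same applies to bi-infinite reduced paths.

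**Lemma 4.1.** *The homomorphism $f:\pi_1(\Theta,o)\to F$ is injective, and its image $B$ is malnormal.*

*Proof.* Injectivity follows from the preceding paragraph. Lift $f$ to an equivariant map $\tilde f$ from the universal cover $\tilde\Theta$ to the Cayley tree of $F$. The axis of a nontrivial element of $B$ is a concatenation of trimmed $\tilde f$-images of edges.

Suppose that $g\in F$ and that $B\cap gBg^{-1}$ contains a nontrivial element. Its axis is subdivided in two ways: into trimmed paths $\tilde f(\tilde e)$, and into trimmed paths $g\tilde f(\tilde e')$. Since all of these are longer than $18p$, some $\tilde f(\tilde e)$ and some $g\tilde f(\tilde e')$ share a subpath of length $p$.

By (4.1), the edges $\tilde e,\tilde e'$ cover the same edge of $\Theta$, and the shared subpath has the same position in both blocks. Hence $\tilde f(\tilde e)=g\tilde f(\tilde e')$. A deck transformation takes $\tilde e'$ to $\tilde e$, so we also have $\tilde f(\tilde e)=b\tilde f(\tilde e')$ for some $b\in B$. As $F$ acts freely, $g=b\in B$. ∎

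**Definition 4.2.** The group $G=G_M$ is generated by $\mathcal X$ and by one letter $t_\theta$ for each vertex $\theta$ of $\Theta$. Each edge $e$ from $\theta$ to $\theta'$ contributes the relator
$$\rho_e=t_\theta\,i(e)\,t_{\theta'}^{-1}f(e)^{-1}.$$

For every path $\gamma$ from $\theta$ to $\theta'$ we then have

$$t_\theta\,i(\gamma)\,t_{\theta'}^{-1}=f(\gamma).\tag{4.3}$$

Use the relators of a spanning tree of $\Theta$ to eliminate all $t_\theta$ except $t=t_o$. What remains is the HNN extension
$$G=\langle F,t\mid tht^{-1}=\varphi(h),\ h\in A\rangle,$$
where $A=i(\pi_1(\Theta,o))$ and $\varphi=f\circ i^{-1}:A\to B$. All of these data are computable from $M$.

**Lemma 4.3.** *The presentation in Definition 4.2 satisfies $C'(1/6)$, and no relator is a proper power. Hence $G$ is torsion-free and hyperbolic.*

*Proof.* Each relator is cyclically reduced and has length $20p+3$. It is not a proper power, since it contains exactly one letter $t_\theta$ with positive exponent.

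A subword of length at least $2p+2$ of the cyclic word $\rho_e^{\pm1}$ contains $p$ consecutive letters of $f(e)^{\mp1}$. In any relator, $p\ge2$ consecutive letters from $\mathcal X^{\pm1}$ must lie in its $f$-block. By (4.1), these letters determine the relator, its sign and their position in it. So pieces have length at most $2p+1$, and $6(2p+1)<20p+3$. ∎

### 4.3. The Bass–Serre tree

The Bass–Serre tree $T$ has the vertices $gF$ and the edges $gA$, for $g\in G$; see [Se]. We direct the edge $gA$ from $gF$ to $gt^{-1}F$. The action of $G$ preserves directions.

The edges leaving the vertex $F$ correspond to the cosets $xA$, with $x\in F$, and have the stabilizers $xAx^{-1}$. The edges entering it correspond to the cosets $xB$ and have the stabilizers $xBx^{-1}$. Lemma 4.1 and Theorem 1.1 therefore give:

**Lemma 4.4.**

1. *Two distinct edges entering a vertex of $T$ have trivial common stabilizer. Consequently, a segment with nontrivial stabilizer is the union of two directed segments, possibly degenerate, which start at a common vertex.*
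2. *There is $n_0$ such that any $n_0$ distinct edges incident to a vertex of $T$ have trivial common stabilizer.*

Let $1\ne h\in G$. If $h$ fixes a vertex $v=gF$, then the conjugacy class of $g^{-1}hg$ in $F$ is a cyclically reduced cyclic word $W(h,v)$. If $h$ fixes an edge $E=gA$, then the conjugacy class of $g^{-1}hg$ in $A\cong\pi_1\Theta$ is a cyclically reduced closed path $\gamma(h,E)$ in $\Theta$. Neither depends on the representative $g$.

If $E$ goes from $v$ to $v'$, then

$$W(h,v)=i(\gamma(h,E)),\qquad W(h,v')=\text{the cyclic reduction of }f(\gamma(h,E)).\tag{4.4}$$

## 5. Stabilizers of segments

We first attach instructions to directed segments in $T$. It is important that they depend only on the segment, and not on an element fixing it.

**Lemma 5.1.** *Let $E,E'$ be consecutive edges of a directed segment, whose common stabilizer $K$ is nontrivial. Then there is a unique instruction $I=I(E,E')$ such that $\gamma(h,E')$ lies in $\Theta_I$ for all $h\in K\setminus\{1\}$. Moreover, $I(gE,gE')=I(E,E')$ for all $g\in G$.*

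*Proof.* Let $v$ be the common vertex of the two edges, and let $1\neq h\in K$. By (4.4) applied to $E$, the word $W(h,v)$ contains no letter $c_I^{\pm1}$. By (4.4) applied to $E'$, the path $\gamma(h,E')$ crosses no edge $e_I$. So it lies in a single graph $\Theta_I$.

Identify the stabilizer of $E'$ with the free product of the groups $\pi_1\Theta_I$. We have shown that every element of $K$ is conjugate into a factor. Suppose that two nontrivial elements of $K$ were conjugate into different factors. In the Bass–Serre tree of the free product, they would have distinct unique fixed vertices. Their product would then be hyperbolic, and so not conjugate into any factor. Thus $I$ does not depend on $h$.

The last assertion holds because $\gamma(ghg^{-1},gE')=\gamma(h,E')$. ∎

**Proposition 5.2** (Segments give runs). *Let $E_0,\dots,E_n$ be a directed segment with nontrivial stabilizer, and set $I_j=I(E_{j-1},E_j)$. Then $I_1\dots I_n$ is a run of $M$.*

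*Proof.* Let $h\ne1$ fix the segment, and set $\gamma_j=\gamma(h,E_j)$. Thus $\gamma_j$ lies in $\Theta_{I_j}$ for $j\geq1$. Write $\gamma_j^\infty$ for the corresponding periodic bi-infinite path, and set $W_j=i(\gamma_j^\infty)$. By (4.4), $W_{j+1}$ is, up to a shift, the reduced form of $f(\gamma_j^\infty)$. We use the last description to define $W_{n+1}$.

The paths $\gamma_j$ may cross edges in both directions, so there may be cancellation. We avoid it by following the descendants of one letter.

**Step 1: A subword whose descendants never cancel.** Call an occurrence of a nonempty positive subword *protected* if it is immediately preceded and followed by positive letters. The word $W_1$ is a concatenation of trimmed blocks. After replacing $h$ by $h^{-1}$ if necessary, one of these blocks is positive. Any of its interior letters is a protected occurrence $U_1$ in $W_1$.

Suppose that $U_j$ is protected in $W_j$, where $1\le j\le n$. It is read by a directed subpath $\eta_j$ of $\gamma_j^\infty$, and the two edges adjacent to $\eta_j$ are also crossed positively. So there is no cancellation within $f(\eta_j)$ or at its ends. The two adjacent blocks lose fewer than $p$ letters, and only at their far ends. Therefore $U_{j+1}=f(\eta_j)$ is protected in $W_{j+1}$.

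**Step 2: The states.** Since $\eta_j$ lies in $\Theta_{I_j}$, the letters of $U_j$ have the state $I_j^-$, and those of $U_{j+1}$ have the state $I_j^+$. Hence $I_j^+=I_{j+1}^-$ for $j<n$. Thus $I_1\dots I_n$ is a directed path in $M$.

**Step 3: The stacks.** For each $s$, the $s$-th tracks of $U_1,\dots,U_{n+1}$ satisfy the hypothesis of Lemma 3.3, by (4.2). So matched operations carry the same symbol. ∎

**Proposition 5.3** (Runs give segments). *Let $I_0I_1\dots$ be a run of length $n$, where $1\le n\le\infty$. Then the letter $x=(I_0^-,\square,\square,0)\in F$ fixes a directed segment with $n$ edges, which is a ray if $n=\infty$. If $n=\infty$, then $F$ and $A$ are at least exponentially distorted in $G$.*

*Proof.* **Step 1: Executing the run.** Set $U_0=x$. We claim, inductively, that $U_j$ is read by a directed closed path $\eta_j$ in $\Theta_{I_j}$ based at $o_{I_j}$. We then set $U_{j+1}=f(\eta_j)$.

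The letters of $U_j$ have the state $I_j^-$, so the claim is clear if $I_j$ is a push. Suppose that $I_j$ carries $\mathrm{pop}_s(a)$, and let $u_k$ be the $s$-th track of $U_k$. We need a path in $D_a$ from $0$ to $0$ with the input $u_j$.

*Case 1: The pop is matched with $I_k$.* Then $I_k$ carries $\mathrm{push}_s(a)$, because we are given a run. By (4.2) and Lemma 3.3, $u_j\approx u_{k+1}\approx P_a(u_k)$. Lemma 3.1 supplies the path.

*Case 2: The pop is unmatched.* Then $I_0\dots I_{j-1}$ is a concatenation of $s$-balanced sequences and unmatched pops on the stack $s$. Both take blank words to blank words: the former by Lemma 3.3, and the latter by the definition of the graphs $D_b$. Hence $u_j$ is blank, and it is read by a closed path at $0$.

**Step 2: The segment.** Set $\tau_j=t_{o_{I_j}}$, $c_j=c_{I_j}$ and $g_j=\tau_0^{-1}\cdots\tau_{j-1}^{-1}$. By (4.3), $U_{j+1}=\tau_jU_j\tau_j^{-1}$. Therefore
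$$U_j=g_j^{-1}xg_j.$$
The element $c_jU_jc_j^{-1}$ is read by the loop $e_{I_j}\eta_je_{I_j}^{-1}$, so it belongs to $A$. It follows that $x$ fixes the edge $E_j=g_jc_j^{-1}A$.

The origin of $E_j$ is $g_jF$. The relator of $e_{I_j}$ gives $c_j^{-1}t^{-1}=\tau_j^{-1}f(e_{I_j})^{-1}$, so the terminus of $E_j$ is $g_{j+1}F$. Thus the edges $E_j$ form a directed path. Such a path cannot backtrack, so it is a segment or a ray.

**Step 3: Distortion.** The positive word $U_j$ has length $m^j$ in $F$, while its length in $G$ is at most $2j+1$. The element $c_jU_jc_j^{-1}\in A$ has length $m^j+2$ in $F$, and hence length at least a fixed multiple of $m^j$ in $A$. Its length in $G$ is at most $2j+3$. ∎

## 6. Putting everything together

**Theorem 6.1.** *Let $M$ be a machine, and let $G=G_M$.*

1. *If all runs of $M$ have length at most $R$, then the action on $T$ is $(2R+2)$-acylindrical. The subgroups $F$ and $A$ are then quasiconvex in $G$ and have finite height.*
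2. *If $M$ is immortal, then a nontrivial element of $G$ fixes a ray in $T$. The subgroups $F$ and $A$ are then at least exponentially distorted and have infinite height.*

*Proof.* (1) By Proposition 5.2, a directed segment with nontrivial stabilizer has at most $R+1$ edges. Lemma 4.4(1) gives the acylindricity. By Theorem 1.2, $F$ is quasiconvex in $G$, and hence so is $A$. Theorem 1.1 gives the finiteness of the heights.

(2) Apply Proposition 5.3. The vertices and edges of the fixed ray are infinitely many distinct cosets of $F$ and of $A$, respectively. The intersection of the corresponding conjugates contains the infinite group $\langle x\rangle$. ∎

*Proof of Theorem B.* By Theorem 6.1, each of the listed properties holds for $G_M$ if and only if $M$ is not immortal. This is undecidable by Lemma 2.3.

If the action is $k$-acylindrical, then $M$ has no run of length $k+1$, by Proposition 5.3. A computable bound on $k$ would thus let us decide immortality by inspecting the runs of one computable length. ∎

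For the rest of the paper, $M$ is an immortal square-free machine, as in Lemma 2.4, and $G=G_M$.

**Lemma 6.2.** *Suppose that $g\in G$ acts hyperbolically on $T$, with translation length $L$. Then every segment with $3L$ edges in the axis of $g$ has trivial stabilizer.*

*Proof.* The directions of the edges along the axis form an $L$-periodic sequence. If they do not all agree, then the segment contains two edges entering the same vertex, and Lemma 4.4(1) applies.

Otherwise the segment is directed, say $E_0,\dots,E_{3L-1}$. After replacing $g$ by $g^{-1}$ if necessary, we have $gE_j=E_{j+L}$. Suppose that the stabilizer is nontrivial. By Proposition 5.2, the instructions $I_j=I(E_{j-1},E_j)$, for $1\le j\le 3L-1$, form a run. By Lemma 5.1, $I_{j+L}=I_j$ whenever both are defined. Since $2L\le3L-1$, the run $I_1\dots I_{2L}$ is a square. This is a contradiction. ∎

*Proof of Theorem A.* The presentation is $C'(1/6)$ by Lemma 4.3, and Part 1 follows from Theorem 6.1(2).

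Suppose that $g$ is not conjugate into $F$. Then it acts hyperbolically on $T$, with some translation length $L$. The group $F\cap g^3Fg^{-3}$ fixes the segment between the vertices $F$ and $g^3F$. This segment contains $3L$ consecutive edges of the axis of $g$, so the group is trivial by Lemma 6.2. As $A<F$, this proves Part 2. It also proves Part 3 for such $g$.

It remains to prove Part 3 when $g$ fixes a vertex. Let $\xi\in T$ be the vertex $F$ if $H=F$, and the midpoint of the edge $A$ if $H=A$. Then $H$ is the stabilizer of $\xi$.

Among the vertices fixed by some nontrivial power of $g$, choose a vertex $v$ nearest to $\xi$; say $g^kv=v$ with $k\ge1$. Since no nontrivial power of $g$ fixes $\xi$, we have $v\ne\xi$. Let $E$ be the edge at $v$ in the direction of $\xi$. No nontrivial power of $g$ fixes $E$, for such a power would fix either $\xi$ or a vertex nearer to $\xi$ than $v$.

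Hence the edges $g^{ki}E$, for $i\ge0$, are distinct, and the points $g^{ki}\xi$ lie in distinct directions from $v$. An element fixing $g^{ki}\xi$ for all $0\le i\le n_0$ therefore fixes $v$ and more than $n_0$ edges incident to it. By Lemma 4.4(2), this element is trivial. ∎

**Remark 6.3.** Since $G$ is a $C'(1/6)$ group, it is cubulated [Wi] and virtually special [Ag]. So neither property restores (P).

## 7. Cannon–Thurston maps

Let $\pi:X\to T$ be the tree of spaces of our splitting. The space $X$ is proper, $G$ acts on it geometrically, and $\pi$ is equivariant and Lipschitz. Let $v$ be the vertex $F$. We identify the boundary of the vertex-space $X_v$ with $\partial F$, and the boundary of $X$ with $\partial G$.

The inclusion $F\to G$ extends continuously to a *Cannon–Thurston map* $\partial F\to\partial G$, by [Mi98]. This map is injective only if $F$ is quasiconvex [Mi99, Lemma 2.1]. We will use the following description of its fibers, due to M. Kapovich and Sardar. It holds for every tree of hyperbolic spaces with uniformly quasiisometrically embedded edge-spaces and with proper hyperbolic total space.

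**Theorem 7.1** ([KS, §§8.8–8.9, together with §3.3.4]). *Suppose that distinct points $z,z'\in\partial X_v$ have the same image $\zeta\in\partial X$. Then there is a ray $\alpha\subset T$ starting at $v$ such that:*

1. *some quasiisometric section of $\pi$ over $\alpha$ converges to $\zeta$;*
2. *for each vertex $w$ of $\alpha$, a geodesic in $X_v$ from $z$ to $z'$ lies in a bounded neighborhood of $X_w$.*

*Proof of Corollary C.* The map is not injective, since $F$ is distorted. Suppose that a point $\zeta$ has two preimages and is fixed by $g\ne1$. The element $g$ has infinite order. After inverting it if necessary, we have $\zeta=\lim_{n\to\infty}g^n\ast$, where $\ast$ is a base point in $X_v$.

Take $\alpha$ as in Theorem 7.1. The section over $\alpha$ and the sequence $(g^n\ast)_{n\ge0}$ are quasigeodesic rays converging to $\zeta$, so they are Hausdorff-close. Projecting to $T$, we see that $\alpha$ is Hausdorff-close to $\{g^nv:n\ge0\}$. Hence $g$ acts hyperbolically on $T$, and $\alpha$ eventually follows its axis. By Lemma 6.2, there is a vertex $w=kF$ of $\alpha$ such that $F\cap kFk^{-1}=1$.

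On the other hand, by Theorem 7.1(2), infinitely many elements of $F$ lie within a bounded distance of $kF$. So $F\cap kFu$ is infinite for some $u\in G$. If $h,h'$ are distinct elements of this set, then $1\ne h'h^{-1}\in F\cap kFk^{-1}$. This is a contradiction. ∎

## List of symbols

| Symbol | Meaning |
|---|---|
| $M$, $I$, $I^\pm$ | a machine, an instruction, its initial and terminal states |
| $\mathcal S$, $\approx$ | the stack alphabet, equality up to blanks |
| $P_a$, $D_a$ | the pushing substitution, the popping automaton |
| $\Theta$, $\Theta_I$ | the graph representing the edge group, its piece for $I$ |
| $i$, $f$ | the two maps from paths in $\Theta$ to $F$ |
| $A$, $B$ | the images of $\pi_1(\Theta,o)$ under $i$ and $f$ |
| $W(h,v)$, $\gamma(h,E)$ | the cyclic word and the closed path representing $h$ |
| $I(E,E')$ | the instruction attached to two consecutive edges of $T$ |
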